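\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\us}{\underline{s}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SP}{\mathrm{SP}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of algebraicity for paths\\ with periodic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kung, de Mier, Sun, and Yan proved that paths with steps $(1,0),$ $(0,1),$
and $(a,b),$ kept to the left of an ultimately periodic boundary
satisfying a slope condition, have an algebraic generating function.
We give a short proof of the full theorem.  Weighting the three steps so
that the weights add up to $1$ gives one linear relation among the sections
of the generating function.  The coefficients of this relation are algebraic,
and they are linearly independent over a field containing the sections.
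This alone forces the sections to be algebraic.  The proof needs no binomial
identities, fractional power series, or determinants.
\end{abstract}

\section{Paths beside a boundary}

A {\sl boundary} is a non-decreasing sequence $\us = (s_0,s_1,s_2,\ldots)$
of positive integers.  It is {\sl ultimately periodic} if there are integers
$k \ge 1$ and $l, r \ge 0$ such that
\begin{equation} \label{period}
s_{n+k} = s_n + l \qquad \text{for all } n \ge r.
\end{equation}
We draw a path as a union of line segments and call it {\sl admissible} if it
starts at the origin and each of its points $(x,i)$ of integer height $i$
satisfies $x < s_i.$  Let $\LP_n$ be the number of admissible paths that end
at $(s_n-1,n)$ and use only the steps $E = (1,0)$ and $N = (0,1).$  For
example, the boundary $1,2,3,\ldots$ gives the Catalan numbers.

The following theorem is due to Kung, de Mier, Sun, and Yan
\cite[Theorem 1.1]{KMSY}.  It extends a result of de Mier and Noy
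\cite{deMier}.

\begin{thm} \label{Lattice}
If $\us$ is ultimately periodic, then $\sum_{n \ge 0} \LP_n z^n$ is
algebraic over $\mathbb{Q}(z).$
\end{thm}

The proof in \cite{KMSY} has two stages.  The first derives an identity,
called an {\sl Appell relation}, from a system of binomial recursions.  The
second constructs $k$ fractional power series, substitutes them into that
identity, and shows with a Vandermonde determinant that the resulting $k$
equations can be solved.  We keep the Appell relation and replace both
arguments.  For the first stage we use a formal version of the probabilistic
method of Gessel \cite{Gessel86}, who found the relation for paths with steps
$E$ and $N$; Tamm \cite{Tamm} applied that method to boundaries of period two.
Our main point concerns the second stage: algebraicity can be read off from
the one relation, with no substitutions.

The full result of \cite{KMSY} allows a {\sl diagonal} step $D = (a,b),$ where
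$a$ and $b$ are non-negative integers.  This counts as a third kind of step
even if it equals $E$ or $N$ as a vector.  The {\sl slope condition} holds if
$a = b = 0,$ or if $b \ge 1$ and
\begin{equation} \label{slope}
s_n - 1 + ia/b < s_{n+i} \qquad \text{for all } n \ge 0
\text{ and } 1 \le i \le b.
\end{equation}
Assume this condition and let $\sigma$ be a variable.  Define $\SP_n$ to be
the sum of $\sigma^d$ over all admissible paths with steps $E,N,D$ that end at
$(s_n-1,n),$ where $d$ is the number of diagonal steps.  If $b \ge 1,$ this
is a polynomial.  If $a=b=0,$ it equals $\LP_n/(1-\sigma)^{n+s_n},$ because
null steps may be inserted freely at each of $n+s_n$ vertices.  In both cases
$\SP_n$ lies in $\mathbb{Q}(\sigma).$

\begin{thm} \label{Main}
{\rm \cite[Corollary 4.3]{KMSY}}
If $\us$ satisfies \eqref{period} and the slope condition, then the generating
function and its sections,
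$$
\sum_{n \ge 0} \SP_n z^n
\qquad \text{and} \qquad
\sum_{q \ge 0} \SP_{j+qk}\, z^q \quad (j \ge 0),
$$
are algebraic over $\mathbb{Q}(\sigma,z).$
\end{thm}

Section 2 derives the Appell relation, and Section 3 completes the proof of
both theorems.  Section 4 shows, on the tennis ball problem, that the method
also yields explicit formulas.  Section 5 compares it with other approaches.

The only background needed is the basic theory of field extensions.  When
diagonal steps are present we use the primitive element theorem, which says
that a finite extension in characteristic zero is generated by one element
\cite[Chapter V]{Lang}.

\section{Weights that add up to one}

Let $u$ be the power series in $t,$ with coefficients in $\mathbb{Z}[\sigma],$
defined by
\begin{equation} \label{one}
u + t + \sigma u^a t^b = 1.
\end{equation}
If $b \ge 1,$ this equation gives $u(0)=1$ and determines each coefficient of
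$u$ from the earlier ones.  If $a=b=0,$ it says that $u = 1-\sigma-t.$  Thus
$u(0) \neq 0,$ and by \eqref{one}, $u$ is algebraic over $\mathbb{Q}(\sigma,t).$

\begin{lem} \label{Appell}
Every boundary satisfying the slope condition has the Appell relation
$$
\sum_{n \ge 0} \SP_n\, t^n u^{s_n} = 1.
$$
\end{lem}

{\it Proof.}
Give the steps $E,$ $N,$ $D$ the weights $u,$ $t,$ $\sigma u^a t^b,$ and weight
a path by the product of the weights of its steps.  A path to $(x,n)$ with $d$
diagonal steps has weight $\sigma^d t^n u^x.$  For given $d$ and $n$ there are
finitely many admissible paths, so the total weight $W$ of all admissible
paths is a well-defined element of $\mathbb{Z}[[\sigma,t]].$

Append one step to every admissible path, in each of the three ways.  By
\eqref{one}, the paths obtained still have total weight $W.$  The admissible
ones among them are all the non-empty admissible paths, of total weight $W-1.$
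Hence the others have total weight $1.$

Appending $N$ preserves admissibility because $\us$ is non-decreasing, and
appending $D$ preserves it by the slope condition.  So the other paths are
exactly the admissible paths to a point $(s_n-1,n)$ followed by $E.$  Their
total weight is $\sum_n \SP_n t^n u^{s_n}.$
\hfill $\Box$

\medskip
If the step $D$ is omitted, so that $\sigma = 0$ and $u = 1-t,$ the same proof
gives Gessel's relation, valid for every boundary:
\begin{equation} \label{Gessel}
\sum_{n \ge 0} \LP_n\, t^n (1-t)^{s_n} = 1.
\end{equation}

\section{Independence implies algebraicity}

The next lemma is a form of a classical fact about linearly disjoint fields
(see \cite[Chapter VIII, \S 4]{Lang}).  We prove it directly.

\begin{lem} \label{Coordinates}
Let $F \subseteq L \subseteq M$ be fields of characteristic zero.  Suppose that
$$
e = Q_1 e_1 + \cdots + Q_k e_k,
$$
where $Q_1,\ldots,Q_k \in L,$ the elements $e,e_1,\ldots,e_k \in M$ are
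algebraic over $F,$ and $e_1,\ldots,e_k$ are linearly independent over $L.$
Then $Q_1,\ldots,Q_k$ are algebraic over $F.$
\end{lem}

{\it Proof.}
Let $A$ be the field of those elements of $L$ that are algebraic over $F.$
By the primitive element theorem, $e,e_1,\ldots,e_k$ are polynomials over $F$
in one element $\theta \in M$ that is algebraic over $F.$  Let $p$ be the
minimal polynomial of $\theta$ over $L,$ and let $m$ be its degree.  Since $p$
divides the minimal polynomial of $\theta$ over $F,$ its roots are algebraic
over $F,$ and so its coefficients lie in $A.$

Reducing modulo $p,$ write $e,e_1,\ldots,e_k$ as $A$-linear combinations of
$1,\theta,\ldots,\theta^{m-1}.$  These powers are linearly independent over
$L.$  Comparing their coefficients turns $e = \sum_j Q_j e_j$ into an
equivalent system of linear equations for the $Q_j,$ with coefficients in $A.$
By the independence of the $e_j,$ the system has only one solution in $L^k.$
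Gaussian elimination finds this solution without leaving $A.$
\hfill $\Box$

\medskip
In our application the independence can be seen at a glance.  The {\sl order}
of a non-zero Laurent series in $t$ is the least exponent occurring in it.
Finitely many series with distinct orders cannot add up to zero.  The
following theorem includes \cite[Theorem 4.2]{KMSY}.

\begin{thm} \label{Convert}
Let $K$ be a field of characteristic zero, let $u, \Psi \in K[[t]]$ be
algebraic over $K(t)$ with $u(0) \neq 0,$ and let $(s_n)$ be a sequence of
integers satisfying \eqref{period}.  If $c_0,c_1,\ldots \in K$ satisfy
$$
\sum_{n \ge 0} c_n t^n u^{s_n} = \Psi,
$$
then $\sum_{n \ge 0} c_n z^n$ and all the sections
$Q_j(z) = \sum_{q \ge 0} c_{j+qk} z^q$ are algebraic over $K(z).$
\end{thm}

{\it Proof.}
Put $z = t^k u^l,$ a series of order $k.$  This identifies the Laurent series
field $L = K((z))$ with a subfield of $M = K((t)),$ and every non-zero element
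of $L$ has order divisible by $k.$  The field $K(t,u,\Psi)$ has transcendence
degree $1$ over $K$ and contains the transcendental element $z,$ so it is
algebraic over $F = K(z).$

Let $e_n = t^n u^{s_n}.$  By \eqref{period}, $e_{n+k} = z e_n$ for $n \ge r.$
Grouping terms by residue modulo $k$ gives
\begin{equation} \label{grouped}
\Psi - \sum_{n=0}^{r-1} c_n e_n = \sum_{j=r}^{r+k-1} Q_j(z)\, e_j.
\end{equation}
The left side and the $e_j$ lie in $K(t,u,\Psi),$ so they are algebraic over
$F.$  A non-zero element of $L e_j$ has order congruent to $j$ modulo $k,$ so
$e_r,\ldots,e_{r+k-1}$ are linearly independent over $L.$  By Lemma
\ref{Coordinates}, $Q_r,\ldots,Q_{r+k-1}$ are algebraic over $K(z).$
The remaining assertions follow from $Q_j = c_j + zQ_{j+k}$ and
$\sum_n c_n z^n = \sum_{j=0}^{k-1} z^j Q_j(z^k).$
\hfill $\Box$

\medskip
{\it Proof of Theorems \ref{Lattice} and \ref{Main}.}
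Apply Theorem \ref{Convert} to \eqref{Gessel} with $K = \mathbb{Q},$ and to
Lemma \ref{Appell} with $K = \mathbb{Q}(\sigma).$
\hfill $\Box$

\section{Tennis balls without determinants}

The proof is constructive.  For paths with steps $E$ and $N$ we have
$z = t^k(1-t)^l,$ and we may take $\theta = t$ in Lemma \ref{Coordinates}.
Then $p$ is the monic irreducible factor of $X^k(1-X)^l - z$ over
$\mathbb{Q}((z))$ that vanishes at $t.$  Reducing \eqref{grouped} modulo $p$
expresses every section rationally in $z$ and the coefficients of $p.$

The generalized tennis ball problem asks for the section
$Q_1(z) = \sum_q \LP_{1+qk}\, z^q$ of the boundary
$s_n = 1 + l \lceil n/k \rceil,$ where $k,l \ge 1.$  Here all the sections
come out together.  The formula for $Q_1$ below is that of
\cite[Theorem 5.2]{KMSY}, first obtained in an equivalent form in
\cite{deMier}.

\begin{thm} \label{Tennis}
For the tennis ball boundary, $p$ has degree $k$ and
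$$
X^k - z(1-X) \sum_{j=1}^{k} Q_j(z) X^{j-1} = \frac{p(X)}{p(1)}.
$$
In particular, if $\tau_1,\ldots,\tau_k$ are the roots of $p,$ then
$$
Q_1(z) = -\frac{p(0)}{z\,p(1)}
= \frac{(-1)^{k+1}}{z} \prod_{i=1}^{k} \frac{\tau_i}{1-\tau_i}.
$$
\end{thm}

{\it Proof.}
Let $R(X)$ be the left side of the first identity.  With $r=1,$ equation
\eqref{grouped} reads $t = \sum_{j=1}^k Q_j(z)\, t^j (1-t)^{l+1}.$  Multiplying
by $t^{k-1}$ gives $R(t)=0,$ so $p$ divides $R.$  Now $\deg R \le k,$ while
$\deg p \ge k$ because $1,t,\ldots,t^{k-1}$ are linearly independent over
$\mathbb{Q}((z)).$  Since $R(1)=1,$ we get $R = p/p(1).$  Setting $X=0$ gives
the formula for $Q_1.$
\hfill $\Box$

\section{Other routes}

Lemma \ref{Appell} is \cite[Lemma 3.4]{KMSY}, where our $u$ is written
$(1-t)F(t).$  There it is proved by decomposing the paths in a rectangle,
counting them with binomial coefficients, extrapolating a polynomial identity,
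and summing with an identity of Gould.  The weights \eqref{one} make these four
steps unnecessary.  In Gessel's language, the weights are step probabilities
and the lemma says that the walk hits the boundary with probability one.  In
the language of the kernel method, \eqref{one} makes the kernel vanish from
the start.

Both \cite{KMSY} and \cite{deMier} (which starts from Tutte polynomials)
substitute a full set of fractional power series roots into a functional
equation.  One must then know that there are enough roots and that the
equations they give are independent.  In Section 3, comparing orders modulo
$k$ takes the place of both tasks.  The fact that a monic factor of a
polynomial has algebraic coefficients is familiar from factorization methods
for walks on a half-line; compare \cite{Gessel80}.  We have not seen Lemma
\ref{Coordinates} applied to an Appell relation before.

One can also encode a periodic boundary so as to invoke a general theorem.
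Candidates are the algebraicity theorems for unambiguous context-free
languages (surveyed in \cite{MBM}), for eventually periodic banded matrices
\cite{Monsky}, and for inhomogeneous walks in a half-space \cite{BK}.  These
cover more models, but the work then lies in the proof of the general theorem.
For example, \cite{BK} uses fractional power series, a block Vandermonde
determinant, and a perturbation argument.  The proof given here is short
because it takes full advantage of the slope condition: there is one exit at
each height, so the exits in a period have distinct orders modulo $k.$

\end{document}
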